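\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,times,mathrsfs,tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\title[Polyhedral isotropic approximation]{Polyhedral approximation of
isotropic surfaces by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rollin's theorem that a smooth isotropic immersion
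or embedding of the $2$-torus in $\RR^{2n}$ is a $C^1$-limit of piecewise
linear ones. The approximation is obtained by solving two linear equations
for each facet and for each edge of a triangulation. The construction applies
to every closed surface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Our aim is an elementary and self-contained proof of the main theorem
of~\cite{Rol}, including the rates of convergence found there.

\begin{theointro}[Rollin]\label{theo:main}
Let $n\geq2$ and let $\ell:\Sigma\to\RR^{2n}$ be a smooth isotropic immersion
of a $2$-torus. For every large integer $N$, there is a piecewise linear
isotropic topological immersion $f_N:\Sigma\to\RR^{2n}$ such that
\[
\|f_N-\ell\|_{C^0}=\cO(N^{-2}),\qquad \|f_N-\ell\|_{C^1}=\cO(N^{-1}).
\]
If $\ell$ is an embedding, then $f_N$ is a topological embedding.
\end{theointro}

The argument is local, and a little triangle geometry removes the assumption
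on the topology of $\Sigma$.

\begin{theointro}\label{theo:all}
Theorem~\ref{theo:main} holds for every closed surface $\Sigma$, orientable
or not.
\end{theointro}

\begin{corintro}\label{cor:giv}
For every $k\geq1$, the closed connected non-orientable surface of Euler
characteristic $-4k$ embeds in $\RR^4$ as a polyhedral Lagrangian surface.
\end{corintro}

\subsection{Earlier work and idea of the proof}
Jauberteau, Rollin and Tapie~\cite{JRT} obtained $C^0$-approximations of
isotropic tori in two stages. They sample $\ell$ on a square grid and perturb
the samples until every quadrilateral has zero symplectic area. They then
fill each quadrilateral with an isotropic pyramid. The first stage is a
global system of quadratic equations, which they solve using uniformization,
discrete Schauder estimates, a spectral gap theorem and a fixed point
argument. Rollin~\cite{Rol} showed that all the vertices so constructed lie
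within $\cO(N^{-2})$ of the samples, and deduced Theorem~\ref{theo:main}.
According to~\cite[\S1.1]{JR}, Etourneau~\cite{Et} later gave a technically
much lighter proof by soft methods. We have not had access to that thesis,
so we can neither compare the two arguments in detail nor exclude an overlap.

We keep the quadrilaterals and pyramids of~\cite{JRT}, and the passage from
$\cO(N^{-2})$ errors to $C^1$-convergence of~\cite{Rol}, but we use no result
of these papers. The simplification comes from the choice of quadrilaterals.
Start with a \emph{triangulation}, and attach to each edge the quadrilateral
formed by its two ends and the centers of its two adjacent facets
(Figure~\ref{fig}). Only the centers are moved. We ask that the cone from the
center of a facet over each of its three curved sides have zero symplectic
area. These three conditions are linear, they involve a single unknown point,
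and by Stokes' theorem one of them is redundant. They force every
quadrilateral to have zero area, so there is no global system to solve. The
apex of each pyramid is then given by the one-line formula~\eqref{eq:apex}.

The resulting subdivision of a triangle into six is that of Powell and
Sabin~\cite{PS}, and the use of incenters for Theorem~\ref{theo:all} is
borrowed from the theory of their splines. These are $C^1$ piecewise
quadratic functions, so the graphs of their gradients are polyhedral
Lagrangian surfaces. Formula~\eqref{eq:apex} places the edges of a pyramid in
two $\omega$-orthogonal subspaces. This product structure of four-valent
vertices also appears in the converse problem of
smoothing~\cite[Question~8]{FP}.

\section{Background material}

\subsection{Basic definitions}
Write $J$ for multiplication by $i$ in $\RR^{2n}=\CC^n$, and
$\omega(u,v)=\langle Ju,v\rangle$ for the symplectic form. Let $\Sigma$ be a
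closed surface with a Riemannian metric. All triangulations are smooth: each
facet is a Euclidean triangle, smoothly embedded in $\Sigma$.

A continuous map $f:\Sigma\to\RR^{2n}$ is \emph{piecewise smooth} (resp.
\emph{piecewise linear}) if it is smooth (resp. affine) on the facets of some
triangulation. It is \emph{isotropic} if $f^*\omega=0$ on each facet. An
affine map that sends the vertices of a facet to $X,Y,Z$ is isotropic exactly
when $\omega(Y-X,Z-X)=0$, and we then call the triangle $XYZ$ isotropic. We
put $\|f\|_{C^1}=\sup\|f\|+\sup\|df\|$, where $df$ is computed facet by
facet. Another metric on $\Sigma$ gives an equivalent norm.

\subsection{Embeddings and immersions}
A \emph{topological immersion} is a map that is locally a homeomorphism onto
its image. The following fact is standard.

\begin{lemma}\label{lem:open}
Let $\ell:\Sigma\to\RR^{2n}$ be a smooth immersion (resp. embedding). Every
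piecewise smooth $f$ with $\|f-\ell\|_{C^1}$ small enough is a topological
immersion (resp. embedding).
\end{lemma}

\begin{proof}
By compactness there are $\kappa,\rho>0$ such that
$\|\ell(x)-\ell(y)\|\geq2\kappa\dist(x,y)$ whenever $\dist(x,y)\leq\rho$
(resp. for all $x,y$). If $\|f-\ell\|_{C^1}\leq\kappa$, then $f-\ell$ is
$\kappa$-Lipschitz: integrate its differential along almost shortest paths in
general position with respect to the edges. Hence
$\|f(x)-f(y)\|\geq\kappa\dist(x,y)$ for the same pairs $x,y$.
\end{proof}

\subsection{Regular pairs}
From now on, $\ell$ is a fixed smooth isotropic immersion and $h=1/N$ is
small. All constants, including those implied by $\cO$, are independent of $N$
and of the points, edges and facets under consideration.

Call a pair of vectors \emph{regular} if both are $\cO(h)$ and the
parallelogram they span has area at least a positive constant times $h^2$.
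Call a triangle regular if two of its sides form a regular pair. A pair stays
regular if we perturb it by $\cO(h^2)$. It also stays regular if we apply
$d\ell_x$, because $\ell$ is an immersion of a compact surface.

\begin{lemma}\label{lem:solve}
If $(u,v)$ is a regular pair in $\RR^{2n}$ and $s,t\in\RR$, then the system
\[
\omega(u,w)=s,\qquad\omega(v,w)=t
\]
has a solution with $\|w\|=\cO(h^{-1})(|s|+|t|)$.
\end{lemma}

\begin{proof}
Put $w=J(\alpha u+\beta v)$. The matrix of the system in $(\alpha,\beta)$ is
the Gram matrix of $(u,v)$. Its entries are $\cO(h^2)$ and its determinant is
the squared area, so its inverse is $\cO(h^{-2})$.
\end{proof}

\begin{lemma}\label{lem:interp}
If an affine map $f$ satisfies $f-\ell=\cO(h^2)$ at the vertices of a regular
facet, then $f-\ell=\cO(h^2)$ and $df-d\ell=\cO(h)$ on that facet.
\end{lemma}

\begin{proof}
Up to errors of these sizes, we may replace $\ell$ by its first order Taylor
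polynomial at a vertex. Then $f-\ell$ is affine and $\cO(h^2)$ at the
vertices, hence on the facet. Its linear part is $\cO(h^2)$ on a regular
pair, so it has norm $\cO(h)$.
\end{proof}

\section{Proofs}

\subsection{Proof of the corollary}
Givental~\cite{Giv} showed that each surface in Corollary~\ref{cor:giv} has a
smooth Lagrangian embedding in $\RR^4$. Apply Theorem~\ref{theo:all} to this
embedding.\qed

\subsection{One point for each facet}
Until \S\ref{sec:all}, we identify $\Sigma$ with $\RR^2/\ZZ^2$ by any
diffeomorphism. Let $\scrT_N$ be the triangulation obtained from the square
grid of step $h$ by drawing all the diagonals of slope~$1$.

For an oriented edge $e=[a,b]$ and a point $Z\in\RR^{2n}$, put
\[
F_e(Z)=\int_e\omega(\ell-Z,d\ell).
\]
This is twice the symplectic area of the cone from $Z$ over the arc
$\ell(e)$. Reversing $e$ changes its sign. It is an affine function of $Z$:
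\begin{equation}\label{eq:affine}
F_e(Z+w)=F_e(Z)+\omega\big(\ell(b)-\ell(a),w\big).
\end{equation}

\begin{prop}\label{prop:facet}
Let $T$ be a facet of $\scrT_N$ and let $c\in T$. There is a point
$P=\ell(c)+\cO(h^2)$ such that $F_e(P)=0$ for all three edges $e$ of $T$.
\end{prop}

\begin{proof}
For every $Z$, the $1$-form $\omega(\ell-Z,d\ell)$ has exterior derivative
$2\ell^*\omega=0$. By Stokes' theorem, the three functions $F_e$ add up to
zero when the edges are oriented along $\partial T$. It is therefore enough
to treat two edges $e=[a,b]$ and $e'=[a,b']$.

For $x\in T$ we have $\ell(x)-\ell(c)=d\ell_x(x-c)+\cO(h^2)$, and $\omega$
vanishes on the image of $d\ell_x$. So the form $\omega(\ell-\ell(c),d\ell)$
is $\cO(h^2)$ on $T$, and its integrals $F_e(\ell(c))$ and $F_{e'}(\ell(c))$
are $\cO(h^3)$.

The vectors $u=\ell(b)-\ell(a)$ and $v=\ell(b')-\ell(a)$ equal $d\ell_a(b-a)$
and $d\ell_a(b'-a)$ up to $\cO(h^2)$, so they form a regular pair.
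Lemma~\ref{lem:solve} gives $w=\cO(h^2)$ with
\[
\omega(u,w)=-F_e(\ell(c)),\qquad\omega(v,w)=-F_{e'}(\ell(c)).
\]
By~\eqref{eq:affine}, the point $P=\ell(c)+w$ is as required.
\end{proof}

\subsection{One point for each edge}
Next we fill a quadrilateral $APBQ$ whose diagonals are $\omega$-orthogonal
and almost meet.

\begin{prop}\label{prop:edge}
Let $A,B,P,Q\in\RR^{2n}$ be such that $u=B-A$ and $v=Q-P$ form a regular pair
with $\omega(u,v)=0$. Let $M\in[A,B]$ and $M'\in[P,Q]$ satisfy
$M'-M=\cO(h^2)$. Then there is a point $X=M+\cO(h^2)$ such that the triangles
$XAP$, $XAQ$, $XBP$ and $XBQ$ are isotropic.
\end{prop}

\begin{proof}
Lemma~\ref{lem:solve} gives $w=\cO(h^{-1})$ with $\omega(u,w)=1$ and
$\omega(v,w)=0$. Put $\delta=M'-M$ and
\begin{equation}\label{eq:apex}
X=M+\omega(\delta,w)\,u+\omega(u,\delta)\,w.
\end{equation}
Both correction terms are $\cO(h^2)$. The vectors $A-X$ and $B-X$ lie in the
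plane $W$ spanned by $u$ and $w$. The vector $v$ is $\omega$-orthogonal to
$W$. So is $M'-X=\delta-\omega(\delta,w)u-\omega(u,\delta)w$, because
$\omega(u,w)=1$. Since $P-X$ and $Q-X$ are linear combinations of $M'-X$
and $v$, they are $\omega$-orthogonal to $A-X$ and $B-X$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}
Let $c_T$ be the barycenter of each facet $T$ and let $m_e$ be the midpoint
of each edge $e$. The triangles $(a,m_e,c_T)$, where $e$ is an edge of $T$
and $a$ is an end of $e$, form a subdivision $\scrT'_N$ of $\scrT_N$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.5]
\fill[gray!25] (0,0)--(2,1)--(3,3)--(1,2)--cycle;
\draw[gray] (0,0)--(3,1.5) (3,3)--(1.5,0) (3,0)--(0,3)
            (0,0)--(1.5,3) (3,3)--(0,1.5);
\draw[thick] (0,0) rectangle (3,3);
\draw[thick] (0,0)--(3,3);
\foreach \x/\y in {0/0,3/3,2/1,1/2,1.5/1.5}
  \fill (\x,\y) circle (1.3pt);
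\node[below left] at (0,0) {$a$};
\node[above right] at (3,3) {$b$};
\node at (2.35,0.92) {$c_T$};
\node at (0.62,2.08) {$c_{T'}$};
\node at (1.86,1.5) {$m_e$};
\end{tikzpicture}
\caption{Two facets of $\scrT_N$, their subdivision, and the quadrilateral
attached to their common edge $e=[a,b]$.}
\label{fig}
\end{figure}

For every edge $e=[a,b]$, with adjacent facets $T$ and $T'$:
\begin{enumerate}
\item[(i)] the pair $\big(\ell(b)-\ell(a),\,\ell(c_{T'})-\ell(c_T)\big)$ is
regular;
\item[(ii)] the segments $[\ell(a),\ell(b)]$ and $[\ell(c_T),\ell(c_{T'})]$
both pass within $\cO(h^2)$ of $\ell(m_e)$;
\item[(iii)] the four facets of $\scrT'_N$ around $m_e$ are regular.
\end{enumerate}
Indeed, $(a,c_T,b,c_{T'})$ is a parallelogram with center $m_e$. Up to
translation, it is $h$ times one of three fixed nondegenerate parallelograms.
This gives (iii), and Taylor's formula at $m_e$ gives (i) and (ii).

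For each facet $T$, let $P_T=\ell(c_T)+\cO(h^2)$ be given by
Proposition~\ref{prop:facet}. For an edge $e$ as above, \eqref{eq:affine}
yields
\[
\omega\big(\ell(b)-\ell(a),\,P_{T'}-P_T\big)=F_e(P_{T'})-F_e(P_T)=0.
\]
By (i) and (ii), Proposition~\ref{prop:edge} applies to
$(A,B,P,Q)=(\ell(a),\ell(b),P_T,P_{T'})$ and provides a point
$X_e=\ell(m_e)+\cO(h^2)$.

Let $f_N$ be the map that is affine on the facets of $\scrT'_N$ and takes the
following values at the vertices:
\[
f_N(a)=\ell(a),\qquad f_N(c_T)=P_T,\qquad f_N(m_e)=X_e.
\]
Each facet $(a,m_e,c_T)$ is sent to one of the four isotropic triangles with
apex $X_e$, so $f_N$ is isotropic. We have $f_N-\ell=\cO(h^2)$ at every
vertex. By (iii) and Lemma~\ref{lem:interp}, it follows that
$\|f_N-\ell\|_{C^0}=\cO(h^2)$ and $\|f_N-\ell\|_{C^1}=\cO(h)$. For large $N$,
Lemma~\ref{lem:open} shows that $f_N$ is a topological immersion, and an
embedding if $\ell$ is one. This proves Theorem~\ref{theo:main}.\qed

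\subsection{Other closed surfaces}\label{sec:all}
This section is not needed for Theorem~\ref{theo:main}.

\begin{proof}[Proof of Theorem~\ref{theo:all}]
Every closed surface has a smooth triangulation~\cite{Whi}. Fix one, and
define $\scrT_N$ by cutting each facet into $N^2$ congruent triangles along
parallels to its sides. Lemma~\ref{lem:interp} and
Proposition~\ref{prop:facet} involve one facet at a time, and there are
finitely many initial facets, so both remain valid with uniform constants.
It suffices to choose points $c_T$ and $m_e$, interior to the facets and
edges, that satisfy (i)--(iii). The rest of \S\ref{sec:main} then applies
unchanged.

Let $L$ be affine on the facets of $\scrT_N$ and equal to $\ell$ at the
vertices. By Lemma~\ref{lem:interp}, $L-\ell=\cO(h^2)$ and $dL-d\ell=\cO(h)$.
In particular, $L$ is uniformly bi-Lipschitz on each facet. So the triangles
$L(T)$ have sides and inradius comparable to $h$, and angles bounded away
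from $0$ and $\pi$. Let $c_T\in T$ be the point that $L$ sends to the
incenter of $L(T)$.

Let $e=[a,b]$ be adjacent to $T$ and $T'$, and put $A=\ell(a)$, $B=\ell(b)$.
Write the two incenters as
\[
I=D+r\nu,\qquad I'=D'+r'\nu',
\]
where $r,r'$ are the inradii, $D,D'$ are the points where the incircles touch
$[A,B]$, and $\nu,\nu'$ are the inward unit normals to $[A,B]$ in $L(T)$ and
$L(T')$. At the midpoint of $e$, the tangent half-planes of $T$ and $T'$ are
opposite, and so are their images under $d\ell$. Since $dL-d\ell=\cO(h)$ on
both facets, we get $\nu+\nu'=\cO(h)$. With $t=r/(r+r')$ and
$M=(1-t)D+tD'$, this gives
\[
I'-I=(D'-D)-(r+r')\nu+\cO(h^2),\qquad (1-t)I+tI'=M+\cO(h^2).
\]
Let $m_e\in e$ be the point with $L(m_e)=M$. In the first identity, $D'-D$ is
parallel to $B-A$ and $\nu$ is perpendicular to it, so $(B-A,I'-I)$ is
regular. As $L-\ell=\cO(h^2)$, this proves (i), and the second identity
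proves (ii).

Finally, $\|D-A\|=r\cot(\theta/2)$, where $\theta$ is the angle of $L(T)$
at $A$, and similarly with $B$ or $D'$ in place of $A$ or $D$. So the
distances from $D$ and $D'$, and hence from $M$, to $A$ and $B$ are
comparable to $h$. The triangles $AMI$, $BMI$, $AMI'$ and $BMI'$ therefore
have sides $\cO(h)$, with base and height comparable to $h$. They are thus
regular, and pulling them back by $L$ proves (iii).
\end{proof}

\begin{thebibliography}{9}

\bibitem{FP}
M.~Abouzaid, A.~J. Blumberg, M.~Hairer, J.~Kileel, T.~G. Kolda, P.~D. Nelson,
D.~Spielman, N.~Srivastava, R.~Ward, S.~Weinberger and L.~Williams.
First Proof. arXiv:2602.05192, 2026.

\bibitem{Et}
S.~Etourneau. \emph{Approximation $C^1$ d'immersions isotropes lisses par des
immersions isotropes PL}. PhD thesis, Nantes Universit\'e.

\bibitem{Giv}
A.~B. Givental. Lagrangian imbeddings of surfaces and unfolded Whitney
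umbrella. \emph{Funct. Anal. Appl.}, 20:197--203, 1986.

\bibitem{JR}
F.~Jauberteau and Y.~Rollin. Isotropic maps and moment map flow.
arXiv:2404.11347, 2024.

\bibitem{JRT}
F.~Jauberteau, Y.~Rollin and S.~Tapie. Discrete geometry and isotropic
surfaces. \emph{M\'em. Soc. Math. Fr.}, 161, 2019. arXiv:1802.08712.

\bibitem{PS}
M.~J.~D. Powell and M.~A. Sabin. Piecewise quadratic approximations on
triangles. \emph{ACM Trans. Math. Software}, 3:316--325, 1977.

\bibitem{Rol}
Y.~Rollin. Polyhedral approximation by Lagrangian and isotropic tori.
\emph{J. Symplectic Geom.}, 20, 2022. arXiv:2012.05777.

\bibitem{Whi}
J.~H.~C. Whitehead. On $C^1$-complexes. \emph{Ann. of Math.}, 41:809--824,
1940.

\end{thebibliography}

\end{document}
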